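\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\Oo{\mathcal O}
\def\Zz{\mathcal Z}
\def\Er{\mathcal E}
\def\MM{\mathsf M}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\Per{\operatorname{Per}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Periodic representations with the least number of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every algebraic base $\beta$ of Mahler measure $M$ has an alphabet of at most $\lceil M\rceil+1$ digits from $\Z[\beta]$, and an alphabet of at most $\lceil M\rceil+2\deg\beta+1$ rational integers, over which all of $\Q(\beta)$ has eventually periodic representations. Conjugates on the unit circle are allowed.

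At least $\lceil M\rceil$ digits are necessary, under a weak greediness condition if such conjugates are present. We give a criterion for $\lceil M\rceil$ digits to suffice, and a base which needs $\lceil M\rceil+1$.
\end{abstract}
\maketitle

\section{Introduction}
Baker, Mas\'akov\'a, Pelantov\'a and V\'avra \cite{BMPV} asked which algebraic numbers $\beta$, $|\beta|>1$, admit a finite alphabet $\A\subset\Q(\beta)$ such that every $x\in\Q(\beta)$ can be written as
\[x=\sum_{i=-L}^{+\infty}a_i\beta^{-i}\]
with an eventually periodic sequence of digits $a_i\in\A$. For Pisot numbers the answer goes back to Schmidt \cite{Schmidt}. Further bases were treated in \cite{BMPV}, and all bases without conjugates on the unit circle by Kala and V\'avra \cite{KV}. Finally, V\'avra \cite[Theorem 2.1]{V} showed that every algebraic base has such an alphabet in $\Z$.

These results leave open how many digits are needed. The alphabets of \cite{BMPV,KV} come from parallel addition, and Dutykh and Verger-Gaugry \cite{DVG} observed that they can be very large. The alphabet of \cite{V} is a product of coverings, one for each of several places of $\Q(\beta)$, and its excessive size is pointed out in the comments of that paper.

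In this paper we show that the number of digits is governed by the Mahler measure $M$ of $\beta$. A volume argument suggests that $\lceil M\rceil$ digits are necessary. We prove that one more digit is always enough, and that this digit is sometimes needed. For alphabets in $\Z$ we lose an additional $2\deg\beta$ digits.

We keep the number theoretical setting of \cite{V,ATZ,SteThu}, but we do not construct a covering directly. First we find integer digits whose finite sums take almost as many values as the volume permits. Many words then share a value. A very small perturbation of the digits separates these words, and the choice among them is used to fill the remaining holes.

\section{Definitions and main results}
Let $\beta\in\C$, $|\beta|>1$, be algebraic of degree $d$, and put $K=\Q(\beta)$. Let $P=p_d\prod_i(X-\beta_i)\in\Z[X]$ be its primitive minimal polynomial and
\[M=M(\beta)=|p_d|\prod_i\max(1,|\beta_i|)\]
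its Mahler measure. We write $\Per_\A(\beta)$ for the set of numbers with an eventually periodic representation over $\A$.

The absolute values $|\cdot|_\p$ of $K$ extend the usual ones of $\Q$, and $d_\p$ is the local degree. Put
\[S^+=\{\p:|\beta|_\p>1\},\qquad S^0=\{\p\mid\infty:|\beta|_\p=1\},\qquad G=\prod_{\p\in S^+}K_\p.\]
The space $G$ carries the norm $\|x\|=\max_{\p\in S^+}|x|_\p$. We embed $K$ diagonally in $G$, where it is dense by weak approximation. Multiplication by $\beta$ multiplies the Haar measure of $G$ by $\prod_{\p\in S^+}|\beta|_\p^{d_\p}=M$.

\begin{defn}
A finite alphabet $\A\subset K$ is complete if there is $c>0$ such that every $x\in K$ with $\|x\|<c$ has an eventually periodic representation $x=\sum_{i=1}^{+\infty}a_i\beta^{-i}$, $a_i\in\A$.
\end{defn}
Since $\beta^{-L}x\to0$ in $G$, a complete alphabet satisfies $\Per_\A(\beta)=\Q(\beta)$. For (complex) Pisot and Salem bases, completeness is the weak greedy property of \cite{BMPV,V}. Our main result is the following.

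\begin{theorem}\label{thm:main}
Let $\beta$, $|\beta|>1$, be an algebraic number of degree $d$ and Mahler measure $M$.
\begin{enumerate}
\item There is a complete alphabet $\A\subset\Z[\beta]$ with $\#\A\le\lceil M\rceil+1$.
\item There is a complete alphabet $\A\subset\Z$ with $\#\A\le\lceil M\rceil+2d+1$.
\item Every complete alphabet has at least $\lceil M\rceil$ digits. If $\beta$ has no conjugate on the unit circle, so does every alphabet with $\Per_\A(\beta)=\Q(\beta)$.
\end{enumerate}
\end{theorem}

Thus the least size of a complete alphabet is $\lceil M\rceil$ or $\lceil M\rceil+1$. Both values occur. The second one requires $\beta$ to be a unit whose Mahler measure is small or lies extremely close below an integer.

\begin{theorem}\label{thm:sharp}
Put $N=\lceil M\rceil$. There is a complete alphabet of $N$ digits in $\Z[\beta]$ if $\beta$ is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, and also if $N-M\ge N^{3-M^2}$.

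On the other hand, if $\beta$ is a root of $X^5+X^3-X^2-X+1$ with $|\beta|>1$, then $\lceil M\rceil=2$, and no alphabet of two digits satisfies $\Per_\A(\beta)=\Q(\beta)$.
\end{theorem}

Both theorems come from one criterion. Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$. For a word $w=w_1\cdots w_n$ over $\{1,\dots,N\}$ put
\[F(w)=\sum_{i=1}^n\beta^{n-i}e_{w_i}\in\Z[\beta]^N.\]
If the letter $j$ stands for the digit $b_j$, the value of $w$ is $b\cdot F(w)$. The number of vectors $F(w)$ with $|w|=n$ is submultiplicative in $n$, so we may define
\[\rho_N=\rho_N(\beta)=\lim_{n\to\infty}\#\{F(w):|w|=n\}^{1/n}\le N.\]

\begin{theorem}\label{thm:crit}
If $\rho_N>M$, then there are complete alphabets with at most $N$ digits in $\Z[\beta]$ and with at most $N+2d$ digits in $\Z$.

Conversely, let $\#\A=N$. If $\A$ is complete, or if $S^0=\emptyset$ and $\Per_\A(\beta)=\Q(\beta)$, then $\rho_N\ge M$.
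\end{theorem}

\section{Proofs of the main results}
Let $B(r)$ be the closed ball of radius $r$ about $0$ in $G$, and let $\lambda=\min_{\p\in S^+}|\beta|_\p$. For $r\ge1$ let $\Lambda(r)$ be the set of $x\in K$ with $|x|_\p\le1$ at the finite places outside $S^+$ and $|x|_\p\le r$ at the infinite places outside $S^+$. Then $\beta\Lambda(r)\subseteq\Lambda(r)$, and the ring $\Oo=\bigcup_r\Lambda(r)$ contains $\Z[\beta]$. For a finite place $\q\notin S^+$, the set $\Lambda_{\q,k}(r)$ is defined by relaxing the condition at $\q$ to $\nu_\q(x)\ge-k$.

We recall two classical facts, see \cite[Chapters V and VII]{Lang}.
\begin{enumerate}
\item[(A1)] If $c_\p>0$, with $c_\p=1$ for almost all $\p$, then $O(1+\prod c_\p^{d_\p})$ elements of $K$ satisfy $|x|_\p\le c_\p$ for all $\p$.
\item[(A2)] There is $C_0\ge1$ such that for every adele $(y_\p)$ some $x\in K$ satisfies $|x-y_\p|_\p\le1$ at the finite places and $|x-y_\p|_\p\le C_0$ at the infinite ones.
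\end{enumerate}
By (A1), for $j\in\Z$ and $y\in G$ we have
\begin{equation}\label{eq:count}
\#\bigl(\Lambda_{\q,k}(r)\cap(y+\beta^jB(1))\bigr)=O\bigl(r^d(1+M^j\mathrm N(\q)^k)\bigr).
\end{equation}
The case $k=0$ concerns $\Lambda(r)$.

For a finite set $V\subset\Oo^N$ put $V_n=\{\sum_{i=0}^{n-1}\beta^iv_i:v_i\in V\}$. The coordinates of these vectors lie in $\Lambda(O(n))\cap\beta^nB(O(1))$. By the product formula, a nonzero coordinate $\Delta$ of a vector in $V_n-V_n$ satisfies
\begin{equation}\label{eq:liouville}
|\Delta|_\p\ge n^{-O(1)}M^{-n}\qquad(\p\in S^+).
\end{equation}
We call $V$ \emph{free} if $\#V_n=(\#V)^n$ for all $n$.

We start with two geometric lemmas.

\begin{lemma}\label{lem:vdm}
Let $E$ be a product of archimedean completions of $K$ at which $|\beta|_\p$ has the same value $\mu$. View $E$ as a Euclidean space of dimension $m$, and let $\Omega$ be the isometry $x\mapsto\beta x/\mu$. There is $c>0$ such that
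\[\max_{0\le j<m}|\langle\xi,\Omega^jv\rangle|\ge c\max_\p|\xi|_\p|v|_\p\qquad(\xi,v\in E).\]
\end{lemma}
\begin{proof}
The sequence $\langle\xi,\Omega^jv\rangle$ is a linear combination of the $j$-th powers of $m$ distinct numbers $\beta_i/\mu$. Its coefficients have modulus $|\xi|_\p|v|_\p/d_\p$. It remains to invert a Vandermonde matrix.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $A\ge1$, and let $\Sigma\subset\R^m$ be a finite set of more than $A^m$ points with mutual distances greater than $2(3A^2)^m$. There are a nonempty $\Sigma'\subseteq\Sigma$ and a unit vector $v$ with the following property. If $|\xi|\le A$, $|\langle\xi,v\rangle|\ge1/A$ and $t\in\R$, then at most $\#\Sigma'/A$ points $y\in\Sigma'$ satisfy $|\langle\xi,y\rangle-t|\le1$.
\end{lemma}
\begin{proof}
Put $r_k=(3A^2)^{m-k}$. Take the least $k$ such that some affine subspace $\Pi$ of dimension $k$ has at least $A^{k-m}\#\Sigma$ points of $\Sigma$ within distance $r_k$. The value $k=m$ qualifies and $k=0$ does not. Let $\Sigma'$ consist of these points, and let $v$ be parallel to $\Pi$. The points to be counted are within $r_k+A(1+Ar_k)\le r_{k-1}$ of the $(k-1)$-dimensional subspace $\{y\in\Pi:\langle\xi,y\rangle=t\}$. Hence there are fewer than $A^{k-1-m}\#\Sigma\le\#\Sigma'/A$ of them.
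\end{proof}

The first proposition provides integer digits whose sums take almost the largest possible number of values. Its proof relies on the inequality of Kaimanovich and Vershik \cite{KaVe},
\[H(X+Y+Z)+H(X)\le H(X+Y)+H(X+Z),\]
for the Shannon entropies of independent variables in a discrete abelian group. Its use for the growth of entropy under convolution is borrowed from Hochman \cite{Ho}.

\begin{proposition}\label{prop:entropy}
Let $V\subset\Oo^N$ be free with $\#V=Me^{2\eta}$, $\eta>0$. For every $\varepsilon>0$ there is $a\in\Z^N$ such that, for all large $n$, at least $M^ne^{-\varepsilon n}$ numbers $z$ have at least $e^{\eta n}$ representations $z=a\cdot s$, $s\in V_n$.
\end{proposition}
\begin{proof}
For $x\in G$ let the \emph{cell} $[x]$ consist of the integer parts of the real coordinates of $x$ and the classes of its non-archimedean coordinates modulo the valuation rings. Cells form a discrete group, and $[x+y]-[x]-[y]$ takes finitely many values. Write $H[X]=H([X])$. A bounded perturbation of $X$ changes $H[X]$ by $O(1)$. For a bounded number of independent variables we have $H[X+Y]\ge H[X]-O(1)$ and
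\begin{equation}\label{eq:kv}
H\Bigl[X+\sum_jY_j\Bigr]-H[X]\le\sum_j\bigl(H[X+Y_j]-H[X]\bigr)+O(1).
\end{equation}

Let $s_n$ be uniform in $V_n$ and let $b\in G^N$. By freeness, $s_{n+n'}=\beta^{n'}s_n+s'_{n'}$ with independent terms. The cell of $b\cdot s_{n+n'}$ determines that of $b\cdot s_n$ up to $O(1)$ choices. Given $s_n$, it also determines that of $b\cdot s'_{n'}$ up to $O(1)$ choices. Thus $H[b\cdot s_n]$ is superadditive up to a constant. So $h(b)=\lim H[b\cdot s_n]/n$ exists, and
\begin{equation}\label{eq:super}
H[b\cdot s_n]\le nh(b)+O(1)
\end{equation}
uniformly for bounded $b$. In particular, $h$ is lower semicontinuous. It is also unchanged when $b$ is multiplied by a positive integer. Hence $h^*=\sup_{a\in\Z^N}h(a)$ bounds $h$ on the closure of $\Q^N$ in $G^N$. This closure contains $\Z^N+\R^N$, where a real vector is placed at the infinite places and is zero at the finite ones.

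Fix $a\in\Z^N$ with $h(a)<\log M$. By \eqref{eq:count}, $H(a\cdot s_n)=H[a\cdot s_n]+O(\log n)$. We will show that
\begin{equation}\label{eq:gain}
h^*\ge h(a)+c\,(\log M-h(a)),
\end{equation}
where $c>0$ depends only on $\beta$ and $V$. The constants $C,L,\theta$ below also depend only on $\beta$ and $V$, while error terms may depend on $a$.

Let $\mu$ be the largest archimedean value of $|\beta|_\p$, and take $E,m,\Omega$ from Lemma~\ref{lem:vdm} for all infinite places attaining it. For large $n$ put $A=e^{\eta n/m}$ and $g=\lfloor\theta n\rfloor$, where $M^{2\theta}=e^{\eta/m}$. Thus $M^{2g}\le A$. Put $n_1=Ln$, with $L$ a large integer.

There is $a'\in\R^N$ with $|a'|\le e^{Cn}$ such that the $E$-components $y(s)$ of $a'\cdot s$, $s\in V_n$, are more than $2(3A^2)^m$ apart. Indeed, by \eqref{eq:liouville} and a union bound over pairs, a random vector of this size works. Apply Lemma~\ref{lem:slab} repeatedly to the points $y(s)$ in each fibre of $s\mapsto a\cdot s$. This splits the fibre into \emph{regular} pieces, which have the property of the lemma, and one piece of at most $e^{\eta n}$ elements. There are at most $n^{O(1)}M^n$ fibres, so the regular pieces have total probability $1-o(1)$.

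Fix a regular piece. Let $Y,Y_0,\dots,Y_{m-1}$ be independent and uniform in its image under $y$, and let $\tau_0,\dots,\tau_{m-1}$ be independent and uniform in $[-A,A]$. Put
\[Z=\sum_{j<m}\tau_j\Omega^{2n_1+j}Y_j\in E\subseteq G.\]
Let $Z'$ be formed with the same $\tau_j$ and independent copies $Y'_j$. Let $X=a\cdot s_{n_1}$ be independent of all these variables. Its values lie in $\Lambda(r)$ with $r=O(n)$. Let $p_\tau$ be the probability, for given $\tau_j$, that $Z-Z'\in\Lambda(2r)+\beta^{-g}B(2)$. We claim that
\begin{equation}\label{eq:coll}
\E\,p_\tau\le n^{O(1)}M^{-g}.
\end{equation}

Consider the adelic box with radii $2|\beta|_\p^{-g}$ on $S^+$, $2r$ at the other infinite places, and $1$ elsewhere. Majorize its indicator by a product function $f$. At the finite places we use the indicators themselves. At the infinite places we use dilates of a fixed nonnegative Schwartz function with compactly supported Fourier transform. Regard $Z-Z'$ as an adele vanishing outside $E$. With $\chi$ the standard adelic character, Poisson summation gives
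\[\E\,p_\tau\le\E\sum_{x\in K}f(Z-Z'-x)=\sum_{\xi\in K}\hat f(\xi)\,\E\,\chi(\xi(Z-Z')).\]
Here $|\hat f|\le n^{O(1)}M^{-g}$. The frequencies which occur satisfy $|\xi|_\p\le c_\p\max(1,|\beta|_\p)^g$ for fixed $c_\p$, almost all equal to $1$. There are $O(M^g)$ of them by (A1). By the product formula, the archimedean absolute values of a nonzero one lie between constant multiples of $M^{-g}$ and $M^g$.

For such $\xi$ write $\chi(\xi y)=\exp(2\pi i\langle\xi^*,y\rangle)$ on $E$. By Lemma~\ref{lem:vdm}, for some $j<m$ the vector $\xi'=\Omega^{-2n_1-j}\xi^*$ satisfies the conditions of Lemma~\ref{lem:slab}. Hence $|\langle\xi',Y_j-Y_j'\rangle|\le1$ has probability at most $1/A$. Outside this event, averaging over $\tau_j$ gives a factor of modulus at most $1/A$. So $|\E\,\chi(\xi(Z-Z'))|\le2/A$, and \eqref{eq:coll} follows.

For given $\tau_j$ put $W=[\beta^g(X+Z)]$. By \eqref{eq:count}, $H(W\mid Z)\ge H(X)-O(\log n)$. The product of the laws of $W$ and $Z$ gives mass at most $p_\tau$ to the support of their joint law. By Jensen's inequality, their mutual information is therefore at least $-\log p_\tau$. Averaging over the $\tau_j$, we get $\E\,H(W)\ge H(X)+g\log M-O(\log n)$.

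The variable $\tilde X=a\cdot s_{n_1+g}$ is the sum of $\beta^gX$ and an independent term. Consequently
\[\E\,H[\tilde X+\beta^gZ]-H[\tilde X]\ge g(\log M-h(a))-o(n).\]
Let $\tau\in[-A,A]$ and $j\in\{0,\dots,m-1\}$ be uniform. Then \eqref{eq:kv} yields, uniformly over the regular pieces,
\begin{equation}\label{eq:piece}
\E_{\tau,j}H[\tilde X+\tau\beta^g\Omega^{2n_1+j}Y]\ge H[\tilde X]+\frac gm(\log M-h(a))-o(n).
\end{equation}

We realize this sum by perturbing the digits. Put $\delta=\tau\mu^{-2n_1-j}a'$ and $b=a+\delta$. Let $s,s',s''$ be independent and uniform in $V_n$, $V_{n_1+j}$, $V_{n_1+g}$. Put $\sigma=\beta^{n_1+j}s+s'$ and $S=\beta^{n_1+g}\sigma+s''$. Then $S$ is uniform in $V_{n'}$, where $n'=n+2n_1+j+g$. If $L$ is large enough, the three elements
\[\delta\cdot\sigma,\qquad\delta\cdot s'',\qquad\beta^{2n_1+j+g}\delta\cdot s-\tau\beta^g\Omega^{2n_1+j}y(s)\]
are bounded in $G$. For the third one we use that $|\beta|_\p<\mu$ at the infinite places outside $E$.

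It follows that $[b\cdot S]$ determines $a\cdot\sigma$ up to $n^{O(1)}$ choices. Now condition on $s'$ and on the piece containing $s$, which fixes $a\cdot\sigma$. Then $b\cdot S$ is, up to a bounded error, a translate of the variable on the left of \eqref{eq:piece}. On the pieces which are not regular its entropy is still at least $H[\tilde X]-O(1)$. Thus, for some $\tau$ and $j$,
\begin{align*}
H[b\cdot S]&\ge H(a\cdot\sigma)+H[\tilde X]+\frac gm(\log M-h(a))-o(n)\\
&=n'h(a)+\frac gm(\log M-h(a))-o(n).
\end{align*}
Together with \eqref{eq:super}, this proves \eqref{eq:gain} with $c=\theta/(m(1+2L+\theta))$.

Letting $h(a)$ approach $h^*$ in \eqref{eq:gain} excludes $h^*<\log M$. Choose $a\in\Z^N$ with $h(a)>\log M-\varepsilon$. The values of $a\cdot s_n$ with fewer than $e^{\eta n}$ representations have total probability at most $n^{O(1)}e^{-\eta n}$. So the logarithm of the number of the other values is at least $H(a\cdot s_n)-o(n)$, as required.
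\end{proof}

The second proposition passes from many values to an open set of represented numbers. Obtaining an open covering property from a fine perturbation is an idea of Moreira and Yoccoz \cite{MY}. The average in Step 2 is the usual $L^2$ argument for parametrized measures, as in \cite{So}. The final finiteness argument is that of \cite{V}.

\begin{proposition}\label{prop:cover}
Let $V\subset\Oo^N$ be finite, let $J\subseteq\{1,\dots,N\}$, and let $\pi$ be the projection onto the coordinates in $J$. Let $\eta>0$. Suppose that for every $\varepsilon>0$ there is $a\in\Z^N$ such that, for all large $n$, at least $M^ne^{-\varepsilon n}$ numbers $z$ satisfy
\[\#\{\pi(s):s\in V_n,\ a\cdot s=z\}\ge e^{\eta n}.\]
Then there are $b\in K^N$, with $b_j\in\Z$ for $j\notin J$, and a nonempty open set $U\subset G$ such that every $x\in K\cap U$ has an eventually periodic representation $\sum_{i\ge1}a_i\beta^{-i}$ with $a_i\in b\cdot V$.
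\end{proposition}
\begin{proof}
Choose positive integers $p,R,k$ with
\[\lambda^{p-3}>M,\qquad\lambda^{R-1}>M^{2p+2},\qquad e^{k\eta/2}>M^R,\]
and put
\[R'=R+1,\quad T=(k+1)R'+1,\quad D=T+p+1,\quad\kappa=\tfrac14\min(\eta/2,\log\lambda).\]
Next we fix a small $\varepsilon$, then $a$, and finally a large $n$. We write $X\ll Y$ if $X\le e^{C\varepsilon n}Y$ for large $n$, where $C$ depends only on $\beta,V,\eta$. The constants in $O(\cdot)$ may depend on $a$, but not on $n$.

For $\varepsilon<\log M$ there are $v_0,v_1\in V$ with $a\cdot v_0\ne a\cdot v_1$. Multiplying $a$ by an integer, we may assume that
\begin{equation}\label{eq:big}
|(a+t')\cdot(v_1-v_0)|_\p\ge2\qquad(\p\in S^0)
\end{equation}
whenever the coordinates of $t'$ are at most $(k+1)C_0^k$ in absolute value on $S^0$. Put
\[q=\lfloor\sqrt n\rfloor,\qquad\gamma=\beta^{n+q},\qquad\MM=M^{n+q},\qquad Q=\lfloor e^{\eta n/2}\rfloor.\]
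We work with blocks of $q+n$ digits. The first $q$ digits will control the places in $S^0$.

\smallskip
\emph{Step 1: selecting the blocks.}
Call $\pi(s)$ a \emph{label} of $z=a\cdot s$. At the places of $S^0$, values and labels have size $O(n)$. By the pigeonhole principle we find a set $\Zz$ of values with $\MM\ll\#\Zz$, and a set $\Sigma_z$ of $2Q$ labels for each $z\in\Zz$, such that
\begin{equation}\label{eq:neutral}
|z-z'|_\p\le1,\quad|\sigma-\sigma'|_\p\le1\qquad(\p\in S^0,\ z,z'\in\Zz,\ \sigma\in\Sigma_z,\ \sigma'\in\Sigma_{z'}).
\end{equation}

By the prime ideal theorem, the number of primes $\q$ with $n^2Q\le\mathrm N(\q)\le2n^2Q$ is at least a constant times $nQ$. For large $n$, $\beta$ is a unit at all of them. By the product formula, only $O(1)$ of them divide the difference of two distinct labels. Choose such a $\q$ at random, and then a random linear form over its residue field. Two distinct labels have the same image with probability $O(1/(nQ))$. So a given label shares its image with another label of the same $\Sigma_z$ with probability $O(1/n)$.

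Hence there is a choice for which, after discarding at most half of $\Zz$ and reducing each $\Sigma_z$ to $Q$ elements, the form is injective on every $\Sigma_z$. By (A2) we find $\varpi$ and the coordinates of a vector $\vartheta\in K^J$ in $\Lambda_{\q,1}(C_0)\cap B(C_0)$ such that
\begin{equation}\label{eq:hash}
\nu_\q(\varpi)=-1,\qquad\nu_\q(\vartheta\cdot(\sigma-\sigma'))=-1\quad\text{for distinct }\sigma,\sigma'\in\Sigma_z.
\end{equation}

Choose $C_1$ such that $b\cdot V_j\subseteq\beta^jB(C_1)$ for all $j$ and all $\|b\|\le\|a\|+2$. Let $t\in G^J$, $\|t\|\le2$. A \emph{step operator} is an operator
\[Lf(x)=\MM\,\E f(\gamma x-X),\qquad X=c+Z+t\cdot\sigma.\]
Its parameters are $c\in\gamma B(C_1)$ and $z\in\Zz$, and the variables $Z$ and $\sigma$ are independent and uniform in $\Zz$ and $\Sigma_z$. Note that $z$ is not tied to $Z$. Step operators preserve integrals and do not increase $L^1$ norms.

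Fix a compactly supported Lipschitz function $u:G\to[0,1]$ equal to $1$ on $B(3C_1+1)$. For large $n$, all functions $L_1\cdots L_ju$, $j\ge1$, are supported in this ball. Our aim is to choose $t$, and to shrink $\Zz$ slightly, so that any step operators satisfy
\begin{equation}\label{eq:key}
|L_1\cdots L_Du-L_1\cdots L_{D-1}u|\le2^{-D}u.
\end{equation}
We will use the following consequence of \eqref{eq:count}, obtained by reading off $z_1,z_2,\dots$ in turn.
\begin{enumerate}
\item[$(*)$] For $j\le D$, a sum $\sum_{i=1}^j\gamma^{j-i}z_i$ with $z_i\in\Zz$, known up to a bounded error in $G$, determines $(z_1,\dots,z_j)$ up to $n^{O(1)}$ choices.
\end{enumerate}

\smallskip
\emph{Step 2: an estimate in $L^1$.}
Put $\Er=L_1\cdots L_{p+1}u-L_1\cdots L_pu$. Let $f_j$ be the convolution of $\MM^ju(\gamma^j\,\cdot)$ with the law of $\sum_{i=1}^j\gamma^{-i}Z_i$, where the $Z_i$ are independent copies of $Z$. By $(*)$, $\|f_j\|_\infty\ll1$ for $j=p,p+1$. Let $\varphi$ be the uniform probability density on $\gamma^{1-p}B(1)$, and put $g_j=f_j-f_j*\varphi$. Let $\omega_z$ be the law of $\gamma^{-1}t\cdot\sigma$ for $\sigma$ uniform in $\Sigma_z$.

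If $z$ is the parameter of $L_1$, then $\Er$ is the convolution of a probability measure with $\omega_z*(f_{p+1}*\omega'-f_p)$. Here $\omega'$ is the law of the term $\gamma^{-p-1}(c+t\cdot\sigma)$ coming from $L_{p+1}$. Both $f_{p+1}*\omega'$ and $f_p$ are convolutions of the law of $\sum_{i\le p}\gamma^{-i}Z_i$ with a nonnegative function of integral $\int u$ supported in $\gamma^{-p}B(O(1))$. A translation by an element of this set changes $\varphi$ by $O(\lambda^{-n})$ in $L^1$. Therefore
\begin{equation}\label{eq:err}
\|\Er\|_1\le N_z+O(\lambda^{-n}),\qquad N_z:=\|g_p*\omega_z\|_1+\|g_{p+1}*\omega_z\|_1.
\end{equation}

Let $t$ be uniform in $B(1)^J$. For distinct $\sigma,\sigma'\in\Sigma_z$ let $\omega$ be the law of $\gamma^{-1}t\cdot(\sigma-\sigma')$. If $\Delta$ is a nonzero coordinate of $\sigma-\sigma'$, the uniform law on $\gamma^{-1}\Delta B(1)$ is a convolution factor of $\omega$. By \eqref{eq:liouville}, $|\gamma^{-1}\Delta|_\p\ge|\gamma|_\p^{2-p}$ on $S^+$. Thus $\|\omega-\omega*\varphi\|_1=O(\lambda^{-n})$, and so $\|g_j*\omega\|_1=O(\lambda^{-n})$. Expanding the square as a sum over pairs $(\sigma,\sigma')$ gives
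\[\E_t\|g_j*\omega_z\|_2^2\le\|g_j\|_\infty\bigl(\|g_j\|_1/Q+O(\lambda^{-n})\bigr)\ll e^{-4\kappa n}\qquad(j=p,p+1).\]
The supports are bounded. Hence, for some $t^*\in B(1)^J$, the mean of $N_z$ over $\Zz$ is $\ll e^{-2\kappa n}$.

Remove from $\Zz$ all $z$ with $N_z>e^{-\kappa n}$. Their proportion is $\ll e^{-\kappa n}$, so each remaining step operator changes by $\ll e^{-\kappa n}$ as an operator on $L^1$. From now on $\Zz$ denotes the smaller set. By \eqref{eq:err}, $\|\Er\|_1\ll e^{-\kappa n}$ for $t=t^*$ and all step operators.

The function $\Er$ is Lipschitz in $(x,t)$ with constant $O(\MM^{2p+2})$. By the choice of $R$, moving $x$ and the coordinates of $t$ by elements of $\gamma^{-R}B(1)$ changes it by $O(\lambda^{-n})$. So for all $t\in t^*+\gamma^{-R}B(1)^J$ we have
\begin{equation}\label{eq:L1}
\|\Er^*\|_1\ll e^{-\kappa n},\qquad\Er^*(x):=\sup_{y\in\gamma^{-R}B(1)}|\Er(x+y)|.
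\end{equation}

\smallskip
\emph{Step 3: a pointwise estimate.}
By (A2), choose $t_0\in\Lambda(C_0)^J$ with $\|t_0-\gamma^{R'}t^*\|\le C_0$. Put
\[t_j=\varpi^{j-1}\vartheta\quad(1\le j\le k),\qquad t=\sum_{j=0}^k\gamma^{-(j+1)R'}t_j\in K^J.\]
For large $n$ this $t$ is covered by \eqref{eq:L1}. Let $X_1,\dots,X_T$ be independent variables belonging to any $T$ step operators, and put $Y=\sum_{i=0}^{T-1}\gamma^iX_{T-i}$. We claim that
\begin{equation}\label{eq:flat}
\Pr\bigl(Y\in y+\gamma^{-R}B(1)\bigr)\ll\MM^{-T-R}\qquad(y\in G).
\end{equation}

For $1\le j\le k$ let $\sigma_j$ be the label in the term with $i=(j+1)R'$. Condition on all other labels. The contribution of $\sigma_j$ to $Y$ is $\sum_{l=0}^k\gamma^{(j-l)R'}t_l\cdot\sigma_j$, and its terms with $l>j$ lie in $\gamma^{-R}B(O(1))$. Up to such an error, $Y$ is a fixed translate of
\[Y'=\sum_{i=0}^{T-1}\gamma^iZ_{T-i}+\sum_{j=1}^k\sum_{l=0}^j\gamma^{(j-l)R'}t_l\cdot\sigma_j\in\Lambda_{\q,k}(O(n)).\]
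The value of $Y'$ determines $\sigma_1,\dots,\sigma_k$. Indeed, suppose that $j$ is the largest index at which two choices differ. In the difference of the two sums, the term containing $t_j$ has $\q$-adic valuation $-j$ by \eqref{eq:hash}, and all other terms have larger valuation.

By $(*)$, each value of $Y'$ therefore has probability $\ll Q^{-k}\MM^{-T}$. By \eqref{eq:count} and the choice of $k$, a translate of $\gamma^{-R}B(O(1))$ contains $\ll Q^k\MM^{-R}$ of these values. This proves \eqref{eq:flat}.

Now form $\Er$ from $L_{T+1},\dots,L_D$. Let $\varphi'$ be the uniform probability density on $\gamma^{-R}B(1)$. Then $|\Er|\le\Er^**\varphi'$. By \eqref{eq:flat}, the convolution of $\varphi'$ with the law of $Y$ is $\ll\MM^{-T}$ everywhere. Hence
\[|L_1\cdots L_T\Er(x)|\le\MM^T\,\E|\Er(\gamma^Tx-Y)|\ll\|\Er^*\|_1\ll e^{-\kappa n}.\]
For small $\varepsilon$ and large $n$ the left side is at most $2^{-D}$. It vanishes unless $u(x)=1$. This gives \eqref{eq:key}.

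\smallskip
\emph{Step 4: remainders bounded in $G$.}
Put $b=a+\gamma^{-D}t$, with $t$ extended by zero outside $J$. Let $(z_i,\sigma_i)_{i\ge1}$ be independent pairs, where $z_i$ is uniform in $\Zz$ and $\sigma_i$ is uniform in $\Sigma_{z_i}$. Put $\sigma_i=0$ for $i\le0$. Define
\[x_0=x,\qquad x_i=\gamma x_{i-1}-(c_i+z_i+t\cdot\sigma_{i-D}),\]
where $c_i$ is one of the numbers $\sum_{l=0}^{q-1}\beta^{n+l}\,b\cdot v_{\epsilon_l}$, $\epsilon_l\in\{0,1\}$. If $i>2D$ and $D\mid i$, then $c_i$ will be a function of $x_{i-D}$, specified in Step 5. Otherwise we take all $\epsilon_l=0$.

Put $I_j=\MM^j\,\E u(x_j)\ge0$. Let $j\ge D$, and condition on $z_1,\dots,z_j$ and $\sigma_1,\dots,\sigma_{j-D}$. This fixes $x_j$ and $c_{j+1},\dots,c_{j+D}$. The variables $z_{j+1},\dots,z_{j+D}$ and $\sigma_{j-D+1},\dots,\sigma_j$ remain independent, and each is uniform in a known set. So the next $D$ steps are described by step operators, and \eqref{eq:key} gives
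\[I_{j+D}\ge I_{j+D-1}-2^{-D}I_j.\]
Put $\psi_j=I_{j+D-1}-2^{-D}\sum_{i=0}^{D-2}2^{i+1}I_{j+i}$. Then
\[\psi_{j+1}-\tfrac12\psi_j=I_{j+D}-I_{j+D-1}+2^{-D}I_j\ge0\qquad(j\ge D).\]

The quantity $\psi_D$ involves only the fixed numbers $c_1,\dots,c_{2D-1}$. It is thus a continuous function of $x\in G$, with integral
\[\bigl(1-2^{-D}(2^D-2)\bigr)\int u>0.\]
So $U=\{\psi_D>0\}$ is nonempty and open. Let $x\in K\cap U$. Then $I_{j+D-1}\ge\psi_j>0$ for all $j\ge D$. Hence, for arbitrarily large $j$, some realization has $x_j$ in the support of $u$. Running the recursion backwards, we see that $x_0,\dots,x_j$ then lie in a bounded subset of $G$ which does not depend on $j$.

\smallskip
\emph{Step 5: the other places.}
Suppose that $S^0\ne\emptyset$, and consider the $x_i$ in $E=\prod_{\p\in S^0}K_\p$, where $\beta$ acts isometrically. Put $\Delta=b\cdot(v_1-v_0)/2$. By \eqref{eq:big}, $|\Delta|_\p\ge1$ on $S^0$. By \eqref{eq:neutral}, for $i>2D$ with $D\mid i$ we have
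\[x_i=\gamma^Dx_{i-D}-w-\sum_{l<q}\pm\beta^{n+l}\Delta+O(1),\]
where $w\in E$ does not depend on $i$ and the signs are at our disposal. Since $\gamma^D\ne1$, there is $o\in E$ with $o=\gamma^Do-w$.

Put $y=\gamma^D(x_{i-D}-o)$, and let the $l$-th sign be that of $\langle y,\beta^{n+l}\Delta\rangle$. Lemma~\ref{lem:vdm}, applied to consecutive groups of $\dim E$ indices, shows that $\sum_{l<q}|\langle y,\beta^{n+l}\Delta\rangle|\ge cq|y|$ with $c>0$ independent of $n$. Hence
\[|x_i-o|^2\le|x_{i-D}-o|^2-2(cq-O(1))\,|x_{i-D}-o|+O(q^2).\]
For large $n$, this keeps all realizations in a bounded subset of $E$ depending on $x$.

At the remaining infinite places $|\gamma|_\p<1$, so the $x_i$ are bounded there. At the finite places outside $S^+$ they are bounded by the strong triangle inequality, with bound $1$ at almost all of them. By (A1), the realizations found in Step 4 stay in a finite subset of $K$ independent of $j$. The same is true of
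\[y_i=x_i-\sum_{i-D<l\le i}\gamma^{i-l-D}\,t\cdot\sigma_l.\]
These numbers satisfy $y_0=x$ and $y_i=\gamma y_{i-1}-(c_i+z_i+\gamma^{-D}t\cdot\sigma_i)$. The bracket belongs to $b\cdot V_{n+q}$, because $\sigma_i$ is a label of $z_i$. For $j$ large we have $y_i=y_{i'}$ with $i<i'\le j$. Repeating the blocks $i+1,\dots,i'$ forever gives an eventually periodic representation of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\rho_N>M$, and let $\ell$ be a large prime. No quotient of distinct conjugates of $\beta$ is an $\ell$-th root of unity. Thus $\beta^\ell$ generates $K$, has Mahler measure $M^\ell$, and defines the same $G$ and $\Oo$.

The words of length $\ell$ ending with $d$ letters $1$ give at least $\rho_N^{\ell-d}$ vectors $F(w)$. By \eqref{eq:count}, a ball of fixed radius in $G^N$ contains $\ell^{O(1)}$ of them. So we can select a set $V$ of more than $M^\ell$ of these vectors with mutual distances greater than $2/(\lambda-1)$. Every word satisfies $\|\beta^{-|w|}F(w)\|\le1/(\lambda-1)$. Looking at the first block in which two concatenations differ, we see that $V$ is free for the base $\beta^\ell$.

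Apply Propositions~\ref{prop:entropy} and~\ref{prop:cover} to $\beta^\ell$, $V$ and $J=\{1,\dots,N\}$. Every element of $K\cap U$ then has an eventually periodic representation in base $\beta$ with the digits $b_1,\dots,b_N$. Take $y\in K\cap U$. Since $y=\sum_{i\ge1}(\beta-1)y\beta^{-i}$, the digits $b_j-(\beta-1)y$ form a complete alphabet. Multiplication by a positive integer preserves completeness and moves this alphabet into $\Z[\beta]$.

For integer digits, apply Proposition~\ref{prop:cover} to $V\times\{0,1\}$ with $J=\{N+1\}$. We may assume that $|\beta|^\ell>2$. Then the hypothesis holds with $\eta=\log2$ and the vectors $(a,0)$, where $a$ comes from Proposition~\ref{prop:entropy}. We obtain $b_1,\dots,b_N\in\Z$, a number $b_{N+1}\in K$ and an open set $U$. Take $y\in K\cap U$ and write
\[b_{N+1}=\sum_{i<d}r_i\beta^i,\qquad-y=\sum_{i<d}r_i'\beta^i,\qquad r_i,r_i'\in\Q.\]
Adding $b_{N+1}$ to the value of a block amounts to replacing its last $d$ digits $b_1$ by the digits $b_1+r_i$. For small $x\in K$ we represent $x+y\in U$, and we put the digits $r'_i$ in front of this representation. After division by $\beta^d$, this shows that the at most $N+2d$ rational numbers $b_j$, $b_1+r_i$, $r_i'$ form a complete alphabet. It remains to clear the denominators.

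For the converse, note that $\A\subset K$, since $a/(\beta-1)\in\Per_\A(\beta)$ for $a\in\A$. We may assume that $\A\subset\Z[\beta]$. Let $\A_n$ be the set of values of the words of length $n$, so that $\limsup(\#\A_n)^{1/n}\le\rho_N$. An eventually periodic representation sums to an identity in $K$, so it is also valid in $G$.

If $\A$ is complete, the compact set $\mathcal K=\{\sum_{i\ge1}a_i\beta^{-i}:a_i\in\A\}\subset G$ therefore contains a ball. Taking measures in $\beta^n\mathcal K=\A_n+\mathcal K$ gives $\#\A_n\ge M^n$.

If $S^0=\emptyset$ and $\Per_\A(\beta)=K$, we use the spectrum $X=\{0\}\cup\bigcup_n\A_n$, as in \cite[Theorem 2.5]{V}. It lies in one set $\Lambda(r)$, so its bounded subsets are finite. Every element of $K$ is within bounded distance of $X$. Hence $\beta^nB(1)$ contains at least $cM^n$ points of $X$ for large $n$, with $c>0$. Each nonzero one lies in $\A_j$ with $j\le n$, or in $\beta^nx+\A_n$ with $x$ in a fixed bounded subset of $X$. Thus $M^n=O(\sum_{j\le n}\#\A_j)$, and $\rho_N\ge M$.
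\end{proof}

It remains to estimate $\rho_N$. Breuillard and Varj\'u \cite{BV} bounded such growth rates in terms of the Mahler measure by a comparison with Gaussian variables. We use Gaussian sums over a lattice instead.

\begin{lemma}\label{lem:rho}
For $N\ge2$ we have $\rho_N\ge N-(N-1)N^{2-M^2}$. Moreover, $\rho_N>M$ for $N=\lceil M\rceil+1$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{v\in\Z^N:\sum v_j=0\}$ and $\Theta(x)=\sum_{v\in\Gamma}x^{|v|^2/2}$. For independent uniform words $w,w'$ of length $n$ put $f=\sum_i(e_{w_i}-e_{w_i'})X^{n-i}\in\Gamma[X]$. A given polynomial $f$ occurs with probability at most $N^{-n-|f|^2/2}$, where $|f|$ is the Euclidean norm of its coefficients. By Gauss's lemma, $F(w)=F(w')$ if and only if $f=Pc$ with $c=\sum_{i<n}c_iX^i\in\Gamma[X]$.

In $P$, replace each factor $X-\beta_i$ with $|\beta_i|>1$ by $\overline{\beta_i}X-1$. The resulting real polynomial $\tilde P$ has leading coefficient $\pm M$, and $|Pc|=|\tilde Pc|$ by Parseval's identity. The coefficient of $X^{i+d}$ in $\tilde Pc$ is $\pm Mc_i$ plus a real combination of the $c_j$ with $j>i$. By Poisson summation, a Gaussian sum over a translate of $\Gamma$ is at most the sum over $\Gamma$. Summing over $c_0,c_1,\dots$ in this order, we obtain
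\[\Pr(F(w)=F(w'))\le N^{-n}\sum_cN^{-|\tilde Pc|^2/2}\le N^{-n}\,\Theta(N^{-M^2})^n.\]
By the Cauchy--Schwarz inequality, $\rho_N\ge N/\Theta(N^{-M^2})$.

A vector $v\in\Gamma$ with $\sum|v_i|=2j$ is a sum of $j$ vectors $e_i-e_{i'}$, $i\ne i'$, and $|v|^2\ge2j$. Hence $\Theta(x)\le\sum_j(N(N-1)x)^j$, and so $1/\Theta(x)\ge1-N(N-1)x$. This gives the first assertion.

Let $N=\lceil M\rceil+1$. If $M\ge\sqrt3$, the first assertion gives $\rho_N>N-1\ge M$. If $\sqrt2\le M<\sqrt3$, then $N=3$ and $\Gamma$ is the hexagonal lattice. We have
\[\Theta(3^{-M^2})\le\Theta(1/9)=1+6\cdot9^{-1}+6\cdot9^{-3}+6\cdot9^{-4}+\dots<1.7,\]
so $\rho_3>3/1.7>\sqrt3$.

Finally, let $M<\sqrt2$. If $\Q(\beta^2)=K$, then $M(\beta^2)=M(\beta)^2$, and fixing every second letter shows that $\rho_3(\beta)^2\ge\rho_3(\beta^2)$. Otherwise $1$ and $\beta$ are independent over $\Q(\beta^2)$, and we have $M(\beta^2)=M(\beta)$ and $\rho_3(\beta)=\rho_3(\beta^2)$. In both cases the inequality $\rho_3>M$ passes from $\beta^2$ to $\beta$. The first of the numbers $\beta^{2^j}$ with Mahler measure at least $\sqrt2$ has Mahler measure less than $2$, so the previous cases apply to it.
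\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) follow from Lemma~\ref{lem:rho} and Theorem~\ref{thm:crit}. Part (3) follows from the converse in that theorem, since $N\ge\rho_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $N-M\ge N^{3-M^2}$, then $\rho_N>M$ by Lemma~\ref{lem:rho}. If $\beta$ is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, then $F$ is injective on words of a given length, and $\rho_N=N$. So Theorem~\ref{thm:crit} applies unless $M$ is an integer.

Suppose that $M$ is an integer. Then the product of the conjugates outside the unit circle is rational. Any other set of equally many conjugates has a product of smaller modulus. So the former set is Galois stable, and it contains all conjugates. Thus $M=|P(0)|$, and $\{0,\dots,M-1\}$ is a complete residue system of $\Z[\beta]/\beta\Z[\beta]$. For such a base and such digits, the set $\mathcal K$ is the closure of its interior \cite[Theorem 1]{SteThu}. The remainders of a representation of $x\in K\cap\mathcal K$ are bounded at all places, and by $1$ at almost all of them. So one of them repeats, and $x$ has an eventually periodic representation. Translating and scaling the digits as before gives a complete alphabet.

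The roots of $X^5+X^3-X^2-X+1$ are approximately
\[-0.86244,\qquad0.71736\pm0.26704\,i,\qquad-0.28614\pm1.37734\,i.\]
Hence $S^0=\emptyset$ and $1.978<M=|\beta|^2<1.98$. For words over $\{0,1\}$, the vector $F(w)$ is determined by $|w|$ and the value of $w$. The words $111001$ and $010110$ have the same value. So the lexicographically least word of a given length and value avoids $111001$.

Let $k_n$ count the words of length $n$ avoiding $111001$, and let $k'_n$ count those of them which end with $11100$. Then $k_{n+1}=2k_n-k_n'$ and $k'_{n+5}=k_n-k'_n$, whence
\[\sum_nk_nx^n=\frac{1+x^5}{1-2x+x^5-x^6}.\]
The growth rate $y\le2$ of $k_n$ therefore satisfies $(2-y)(y^5+1)=1$. On $[1.97,2]$ the left side is at most $0.03\cdot33<1$. Thus $\rho_2<1.97<M$, and Theorem~\ref{thm:crit} excludes alphabets of two digits.
\end{proof}

\section{Comments}
We end with the questions which our results leave open.
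\begin{enumerate}
\item For bases of bounded degree, the least size of a complete alphabet in $\Z$ is $M+O(1)$. Can the term $2d$ in Theorem~\ref{thm:main} be removed? Proposition~\ref{prop:entropy} already produces integer digits. The extra digits serve only to write down two elements of $K$.
\item Theorem~\ref{thm:crit} decides whether a complete alphabet of $\lceil M\rceil$ digits exists, except when $\rho_{\lceil M\rceil}=M$. Does one always exist in that case?
\item If $\beta$ has a conjugate on the unit circle, our lower bound is proved only for complete alphabets. We do not know whether $\Per_\A(\beta)=\Q(\beta)$ forces completeness for these bases. This is a form of the third question in \cite{V}.
\item Our digits are large and far from consecutive. The proof says nothing about Schmidt's conjecture \cite{Schmidt} on greedy expansions in Salem bases, and it does not determine the smallest alphabet of the form $\{-m,\dots,m\}$, which is asked for in \cite{DVG}.
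\end{enumerate}

\end{document}
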